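\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}

\title[Beyond the spheroid law]{Beyond the spheroid law: sharp thresholds for anisotropic nonlocal energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

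\begin{document}

\begin{abstract}
We study nonlocal energies with an anisotropic kernel and a quadratic confinement. For the kernel $|x|^{2-n}+\alpha x_1^2|x|^{-n}$ in $\R^n$, $n\geq3$, the minimiser is known to be uniform on a spheroid in the convex range $-1<\alpha\leq n-2$. We find, in every dimension, an explicit $\alpha_*>n-2$ such that the flat semi-ellipsoid law is the minimiser if and only if $\alpha\geq\alpha_*$. For $n-2<\alpha<\alpha_*$ all minimisers are singular but not flat, and close to $\alpha_*$ their support is disconnected. We also show that the ellipsoid law holds for all positive $(-s)$-homogeneous kernels with positive Fourier transform if and only if $n-3\leq s\leq5$ or $s\geq n-1$. For Coulomb kernels this means $n\leq7$. Quadratic anisotropies of the Coulomb kernel obey the law in every dimension, while a quartic one violates it for every $n\geq8$.

\bigskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 31A15 (primary); 49K20 (secondary).

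\medskip
\noindent\textbf{Keywords:} anisotropic interactions; equilibrium measure; loss of dimension.
\end{abstract}

\maketitle

\section{Introduction}

Large systems of repelling particles are described, in the mean-field limit, by nonlocal energies on probability measures. When the repulsion depends on the direction, as it does for edge dislocations in a metal, the minimiser need not be radial, or even of full dimension. Two shapes recur in the cases where it is known explicitly: ellipsoids and their flat projections. This paper is about the exact range in which they occur.

We consider the energy
\begin{equation}\label{energy}
I_W(\mu)=\iint_{\R^n\times\R^n}W(x-y)\,d\mu(x)\,d\mu(y)+\int_{\R^n}|x|^2\,d\mu(x),\qquad \mu\in\PP(\R^n).
\end{equation}
The model case is $I_\alpha:=I_{W_\alpha}$, where $x=(x_1,x')\in\R\times\R^{n-1}$ and
\begin{equation}\label{Walpha}
W_\alpha(x)=\frac1{|x|^{n-2}}+\alpha\frac{x_1^2}{|x|^n},\qquad n\geq3,\quad\alpha>-1.
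\end{equation}
For the logarithmic analogue in the plane, the minimiser is uniform on an ellipse if $|\alpha|<1$, and is the semi-circle law on the vertical axis if $\alpha\geq1$, see \cite{MRS,ellipse}. So it collapses at the very value where convexity ends. For $n\geq3$, Carrillo, Mateu, Mora, Rondi, Scardia and Verdera \cite{spheroid} proved that the minimiser is uniform on a spheroid throughout the convex range $\alpha\in(-1,n-2]$, and that the spheroid is still non-degenerate at $\alpha=n-2$. For $n=3$, Carrillo and Shu \cite{CS3d} later showed that the minimiser is flat when $\alpha$ is sufficiently large. They did not identify the threshold, and left the intermediate values largely open.

Our main result, Theorem~\ref{thm:flat}, gives the threshold in every dimension. Let $\mathbb B^k$ be the unit ball of $\R^k$. We define the \emph{semi-ellipsoid law} on the disc $D:=\{x_1=0,\ |x'|\leq R\}$ by
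\begin{equation}\label{muD}
\mu_D:=\frac{2\sqrt{R^2-|x'|^2}}{|\mathbb B^n|R^n}\,\HH^{n-1}|_D,\qquad R^n:=\pi(n-2)\frac{|\mathbb B^{n-1}|}{|\mathbb B^n|},
\end{equation}
and we set
\begin{equation}\label{astar}
\alpha_*:=\sup_{t>0}\frac{1-\frac{n-2}{n-1}\,t-\phi(t)}{\psi(t)},
\end{equation}
where
$$
\phi(t):=\frac4\pi\int_0^1\frac{r^{n-2}\sqrt{1-r^2}}{(t+r^2)^{\frac n2-1}}\,dr,\qquad
\psi(t):=\frac4\pi\int_0^1\frac{t\,r^{n-2}\sqrt{1-r^2}}{(t+r^2)^{\frac n2}}\,dr .
$$
We prove that $n-2<\alpha_*<\infty$, and that \emph{$\mu_D$ minimises $I_\alpha$ if and only if $\alpha\geq\alpha_*$}, in which case it is the only minimiser. For $n-2<\alpha<\alpha_*$ every minimiser is singular but is not carried by a hyperplane, and for $\alpha$ just below $\alpha_*$ its support is disconnected. For $n=3$ one has $\alpha_*\approx1.108$, while $\alpha_*$ grows exponentially with $n$.

Our second result concerns general kernels
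\begin{equation}\label{Wgen}
W(x)=|x|^{-s}\,\Psi(x/|x|),\qquad 0<s<n .
\end{equation}
It was suggested in \cite{spheroid} that ellipsoids should arise for many anisotropies other than \eqref{Walpha}. This was confirmed for small perturbations of the Coulomb kernel in \cite{stab}, and in dimensions two and three in \cite{CS2d,CS3d,3d}. The most general result known to us is due to Frank, Mateu, Mora, Rondi, Scardia and Verdera \cite{Riesz}: if $W$ and $\widehat W$ are continuous and positive on the sphere and $n-3\leq s\leq5$, then the minimiser is an invertible linear image of the isotropic one. We call this conclusion the \emph{ellipsoid law}. The bound $s\leq5$ enters their proof through an integrability issue, and they ask whether the bound $s\geq n-3$ is needed.

In Theorem~\ref{thm:ell} we show that \emph{the ellipsoid law holds for all such kernels if and only if}
\begin{equation}\label{range}
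n-3\leq s\leq5\qquad\text{or}\qquad s\geq n-1 .
\end{equation}
In the Coulomb case $s=n-2$ the law is thus true for $n\leq7$ and false for $n\geq8$. We also show that it holds for every $n$ and every $s\geq n-4$ when $\Psi$ is a positive quadratic form and $\widehat W\geq0$, which contains the spheroid law of \cite{spheroid}. The degree cannot be raised: for every $n\geq8$ there is a kernel
$$
\frac1{|x|^{n-2}}+\alpha\frac{x_1^2}{|x|^n}+\beta\frac{x_1^4}{|x|^{n+2}},\qquad\alpha,\beta>0,
$$
with strictly positive Fourier transform, whose minimiser has disconnected support. In high dimension the same happens in each of the families $W_0+\alpha x_1^{2\kappa}|x|^{2-n-2\kappa}$, $\kappa\geq2$, proposed for study in \cite{spheroid} (Theorem~\ref{thm:kappa}).

\subsection{Our approach and discussion.}
For $\alpha>n-2$ the energy $I_\alpha$ is not convex, and there is no general reason for the Euler--Lagrange conditions to imply minimality. The number $\alpha_*$ is merely the least $\alpha$ for which $\mu_D$ satisfies the Euler--Lagrange inequality on the $x_1$-axis. The point of Theorem~\ref{thm:flat} is that this necessary condition is sufficient.

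As in \cite{ellipse,CS2d,CS3d}, we compare $W_\alpha$ with a smaller, positive definite kernel that agrees with it on $\{x_1=0\}$. What is new is a comparison kernel that loses nothing. We write $W_\alpha$ as a superposition of area measures on two-dimensional planes through the origin; representations of this kind are familiar from the theory of generalised intersection bodies, see \cite{Mil}. Each plane gives a positive definite kernel, and the weight is negative only for planes of small slope. We then discard all planes whose slope is below a certain value. At $\alpha=\alpha_*$ the potential of $\mu_D$ has a double zero on the axis, and the two equations expressing this fact are exactly those needed for the truncated kernel to work.

For general kernels we start, as in \cite{3d,Riesz}, from the fact that the potential of the candidate minimiser is a quadratic polynomial inside the ellipsoid. The question is whether it stays above this polynomial outside. We generate general kernels by differentiating linear images of $|x|^{-s}$ with respect to the linear map, in the spirit of the differentiation in the aspect ratio in \cite{spheroid}. Up to weights, the excess of the potential turns out to be a fractional integral of $\widehat W$ of order $(5-s)/2$. This preserves positivity when $s\leq5$; when $s>5$ it is the inverse operation that does. Our counterexamples are axisymmetric, so the ellipsoid theorem of \cite{CS3d} does not extend to all dimensions either.

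\subsection{Open questions.}
We do not identify the minimisers of $I_\alpha$ for $n-2<\alpha<\alpha_*$. We do not know whether they are unique, or whether their support has dimension $n-1$. It would also be interesting to find the least dimension in which the conclusion of Theorem~\ref{thm:kappa} holds.

\section{Existence, uniqueness and stability of minimisers}

Let $n\geq2$ and $0<s<n$. By a \emph{kernel} of order $s$ we mean a function \eqref{Wgen} with $\Psi$ even, continuous and strictly positive, and $W(0)=+\infty$. For functions homogeneous of degree $-s$ we normalise the Fourier transform by a positive factor, so that $|x|^{-s}$ has transform $|\xi|^{s-n}$. We call $W$ \emph{positive definite} if $\widehat W$ is a non-negative measure whose support has an interior point. We write $Q_W(\nu):=\iint W(x-y)\,d\nu(x)\,d\nu(y)$ and, for $\mu$ of finite energy,
$$
V_{W,\mu}(x):=(W*\mu)(x)+\frac{|x|^2}2-C_{W,\mu},\qquad C_{W,\mu}:=I_W(\mu)-\frac12\int|x|^2\,d\mu .
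$$
The constant is the one for which $\int V_{W,\mu}\,d\mu=0$. The letters $c,c',C$ denote positive constants.

\begin{prop}\label{prop:basic}
Let $W$ be a kernel. Then $I_W$ has a minimiser. Every minimiser $\mu$ has compact support and finite energy, and satisfies
\begin{equation}\label{EL}
V_{W,\mu}\leq0\ \text{ on }\supp\mu,\qquad V_{W,\mu}\geq0\ \text{ a.e.\ in }\R^n .
\end{equation}
If $W$ is positive definite, then for all distinct $\mu,\nu\in\PP(\R^n)$ with compact support and finite energy
\begin{equation}\label{cvx}
I_W(\nu)>I_W(\mu)+2\int V_{W,\mu}\,d\nu .
\end{equation}
In this case the minimiser is unique, and it equals any such $\mu$ with $V_{W,\mu}\geq0$ everywhere.
\end{prop}

\begin{proof}
The first part is standard and does not use the sign of $\widehat W$; see \cite[Section~2]{spheroid}, \cite[Sections~2.2 and~3.1]{MRS} and \cite[Theorem~4]{BCLR}. For the second part we argue as in \cite{spheroid}. Let $G_\e$ be a Gaussian approximate identity. Then $W*G_\e\to W$ off the origin, $W*G_\e\leq CW$ by scaling, and
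$$
Q_{W*G_\e}(\nu-\mu)=c\int|\widehat\nu-\widehat\mu|^2\,\widehat G_\e\,d\widehat W\geq0 .
$$
By Fatou's lemma the mutual energy of $\mu$ and $\nu$ is finite. Letting $\e\to0$ we get $Q_W(\nu-\mu)=c\int|\widehat\nu-\widehat\mu|^2\,d\widehat W$. This is positive, since the real-analytic function $\widehat\nu-\widehat\mu$ cannot vanish on an open set. Hence $I_W$ is strictly convex on these measures, and \eqref{cvx} holds because its two sides differ by $Q_W(\nu-\mu)$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $W^k,W$ be kernels of order $s$, with $W^k\to W$ uniformly on $\Sp^{n-1}$. Assume that $I_W$ has a unique minimiser $\mu$, and let $\nu_k$ minimise $I_{W^k}$. Then $\nu_k\to\mu$ narrowly, and every open set containing $\{V_{W,\mu}\leq0\}$ contains $\supp\nu_k$ for $k$ large.
\end{lemma}

\begin{proof}
Since $W^k/W\to1$ uniformly, $(\nu_k)$ is a minimising sequence for $I_W$ and $I_{W^k}(\nu_k)\to I_W(\mu)$. By tightness and lower semicontinuity, $\nu_k\to\mu$ and $\limsup_kC_{W^k,\nu_k}\leq C_{W,\mu}$. If $x_k\in\supp\nu_k$, then $|x_k|^2\leq2C_{W^k,\nu_k}$ by \eqref{EL}. By \eqref{EL} and lower semicontinuity, every cluster point $x$ of $(x_k)$ satisfies $V_{W,\mu}(x)\leq0$.
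\end{proof}

\section{Minimality of the semi-ellipsoid law}

In this section $n\geq3$ and $s=n-2$. We recall from \cite[Section~2]{spheroid} that
\begin{equation}\label{FT}
\widehat W_\alpha(\xi)=\frac{(n-2-\alpha)\xi_1^2+(n-2+\alpha)|\xi'|^2}{(n-2)|\xi|^4}.
\end{equation}

\begin{theorem}\label{thm:flat}
Let $n\geq3$, and let $\mu_D$ and $\alpha_*$ be as in \eqref{muD} and \eqref{astar}. Then $n-2<\alpha_*<\infty$, and the following hold.
\begin{itemize}
\item[(a)] If $\alpha\geq\alpha_*$, then $\mu_D$ is the unique minimiser of $I_\alpha$. If $-1<\alpha<\alpha_*$, it is not a minimiser.
\item[(b)] If $n-2<\alpha<\alpha_*$, every minimiser of $I_\alpha$ is singular with respect to the Lebesgue measure, and no minimiser is carried by a hyperplane.
\item[(c)] If $\alpha<\alpha_*$ is close enough to $\alpha_*$, every minimiser of $I_\alpha$ has disconnected support.
\end{itemize}
\end{theorem}

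We decompose the kernel in Section~\ref{sec:planes}, prove (a) in Section~\ref{sec:threshold}, and prove (b) and (c) in Section~\ref{sec:window}.

\subsection{A decomposition of the kernel into planes}\label{sec:planes}
For $x'\neq0$ we have
$$
W_\alpha(x)=|x'|^{2-n}F_\alpha\big(x_1^2/|x'|^2\big),\qquad F_\alpha(y):=(1+\alpha)(1+y)^{1-\frac n2}-\alpha(1+y)^{-\frac n2}.
$$
Let $\mathrm B$ be the Beta function and $\beta_n:=\mathrm B(\frac12,\frac{n-2}2)$, so that $\mathrm B(\frac12,\frac n2)=\frac{n-2}{n-1}\beta_n$. From the formula $\int_y^\infty(1+T)^{-k}(T-y)^{-1/2}\,dT=\mathrm B(\frac12,k-\frac12)(1+y)^{\frac12-k}$ we obtain
\begin{equation}\label{abel}
F_\alpha(y)=\int_y^\infty\frac{g_\alpha(T)}{\sqrt{T-y}}\,dT,\qquad
g_\alpha(T):=\frac{(n-2)(1+\alpha)(1+T)-(n-1)\alpha}{(n-2)\beta_n(1+T)^{\frac{n+1}2}} .
\end{equation}
In particular, since $F_\alpha(0)=1$ and $g_{n-2}(T)=(n-1)\beta_n^{-1}T(1+T)^{-\frac{n+1}2}$,
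\begin{equation}\label{moments0}
\int_0^\infty T^{-1/2}g_\alpha\,dT=1,\qquad\int_0^\infty T^{-3/2}g_{n-2}\,dT=n-2 .
\end{equation}
Set $K_T(x):=|x'|^{3-n}(T|x'|^2-x_1^2)^{-1/2}$ if $x_1^2<T|x'|^2$, and $K_T(x):=0$ otherwise. Then \eqref{abel} reads
\begin{equation}\label{decomp}
W_\alpha(x)=\int_0^\infty g_\alpha(T)K_T(x)\,dT\qquad\text{for }x'\neq0 .
\end{equation}
We denote by $\langle\cdot\rangle$ the invariant average over the orthonormal pairs $(e,e')$ in $\R^{n-1}$.

\begin{lemma}\label{lem:K}
Let $T>0$, and let $\Pi$ be the plane spanned by $(\sqrt T,e)$ and $(0,e')$. Then $K_T\,dx$ is a positive multiple of $\langle\HH^2|_\Pi\rangle$. Moreover, with $L:=\frac{n-1}{2(n-2)}$ and $\zeta:=x_1/\sqrt T$, for every $x\in\R^n$
\begin{align}
(K_T*\mu_D)(x)&=\frac L{\sqrt T}\Big\langle\big(R^2-|x'-\zeta e|^2+(x'\cdot e')^2\big)_+\Big\rangle\label{Kpot1}\\
&=\frac1{\sqrt T}\Big(LR^2-\frac{|x'|^2}2-\frac{Lx_1^2}T\Big)+r_T(x),\label{Kpot2}
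\end{align}
where $r_T\geq0$, and $r_T(x)=0$ if and only if $|x'|+|x_1|/\sqrt T\leq R$.
\end{lemma}

\begin{proof}
Let $\varphi\geq0$ be a Borel function on $\R^{n-1}$, with spherical means $\bar\varphi(r)$. Polar coordinates and the substitution $r^2=\zeta^2+p^2$ give
$$
\int_{\R^{n-1}}K_T(x_1,w)\varphi(w)\,dw=\frac{|\Sp^{n-2}|}{\sqrt T}\int_{|\zeta|}^\infty\frac{r\,\bar\varphi(r)}{\sqrt{r^2-\zeta^2}}\,dr
=\frac{|\Sp^{n-2}|}{2\sqrt T}\Big\langle\int_\R\varphi(\zeta e+pe')\,dp\Big\rangle .
$$
Letting $\varphi$ depend on $x_1$ and integrating in $x_1$ proves the first claim. Now take for $\varphi(w)$ the density of $\mu_D$ at $x'-w$. Since $\int_\R(\rho-p^2)_+^{1/2}dp=\frac\pi2\rho_+$ and $\pi|\Sp^{n-2}|/(2|\mathbb B^n|R^n)=L$, we obtain \eqref{Kpot1}.

Without the positive part, the expression in \eqref{Kpot1} has average $R^2-\frac{n-2}{n-1}|x'|^2-\zeta^2$, and its minimum over $(e,e')$ is $R^2-(|x'|+|\zeta|)^2$. This gives \eqref{Kpot2}, with $r_T$ equal to $L/\sqrt T$ times the average of the negative part.
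\end{proof}

\subsection{The threshold}\label{sec:threshold}
We write $V_\alpha:=V_{W_\alpha,\mu_D}$. By \eqref{moments0}, \eqref{decomp} and \eqref{Kpot2} we have $W_\alpha*\mu_D+|x|^2/2=LR^2$ on $D$. Hence $V_\alpha=W_\alpha*\mu_D+|x|^2/2-LR^2$. The energy $E_D:=I_\alpha(\mu_D)$ is finite and independent of $\alpha$.

\step{Step 1: The potential on the axis.}
Let $U_\alpha(t):=V_\alpha(R\sqrt t\,e_1)/(LR^2)$. Computing the convolution first in polar coordinates, and then by \eqref{decomp} and \eqref{Kpot1}, we find
\begin{equation}\label{U}
U_\alpha(t)+1-\frac{n-2}{n-1}\,t=\phi(t)+\alpha\psi(t)=\int_t^\infty(T-t)\,T^{-3/2}g_\alpha(T)\,dT .
\end{equation}
So the quotient in \eqref{astar} equals $n-2-U_{n-2}(t)/\psi(t)$. As $t\to0^+$ we have $\psi(t)/t\to+\infty$, and $U_{n-2}(t)/t\to\frac{n-2}{n-1}-(n-2)<0$ by \eqref{moments0}. Thus the quotient tends to $n-2$ strictly from above. It is continuous, and negative for $t\geq\frac{n-1}{n-2}$. Therefore $n-2<\alpha_*<\infty$, and the supremum is attained at some $t_*>0$.

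If $\alpha<\alpha_*$, then $V_\alpha<0$ near $R\sqrt{t_*}\,e_1$, so $\mu_D$ is not a minimiser, by \eqref{EL}.

From now on $g:=g_{\alpha_*}$. Since $U_{\alpha_*}\geq0$ and $U_{\alpha_*}(t_*)=0$, also $U_{\alpha_*}'(t_*)=0$. By \eqref{U} these two equations say that
\begin{equation}\label{moments}
\int_{t_*}^\infty T^{-1/2}g\,dT=1,\qquad\int_{t_*}^\infty T^{-3/2}g\,dT=\frac{n-2}{n-1}=\frac1{2L}.
\end{equation}
As $\alpha_*>n-2$, the function $g$ is negative on $[0,T_0)$ and positive on $(T_0,\infty)$, where $T_0>0$ is given by
\begin{equation}\label{T0}
(n-2)(1+\alpha_*)(1+T_0)=(n-1)\alpha_* .
\end{equation}
By \eqref{moments0} and \eqref{moments} we have $\int_0^{t_*}T^{-1/2}g\,dT=0$. Hence $t_*>T_0$.

\step{Step 2: The comparison kernel.}
We split $W_{\alpha_*}=\widetilde W+N$, where
$$
N(x):=\int_0^{t_*}g(T)K_T(x)\,dT=|x'|^{2-n}H\big(x_1^2/|x'|^2\big),\qquad H(y):=\int_y^{t_*}\frac{g(T)}{\sqrt{T-y}}\,dT\quad(y<t_*),
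$$
and $H=0$ on $[t_*,\infty)$. The function $H$ is continuous, $H(0)=0$, and $H>0$ on $[T_0,t_*)$. On $[0,T_0]$ we write
$$
H(y)=F_{\alpha_*}(y)-\int_{t_*}^\infty\frac{g(T)}{\sqrt{T-y}}\,dT .
$$
The integral is convex in $y$, because $g>0$ on $[t_*,\infty)$. Moreover, for $y\leq T_0$, \eqref{T0} gives
$$
F_{\alpha_*}''(y)=\frac n4(1+y)^{-\frac n2-2}\Big((n-2)(1+\alpha_*)(1+y)-(n+2)\alpha_*\Big)<0 .
$$
So $H$ is concave on $[0,T_0]$, and we conclude that
\begin{equation}\label{Hpos}
H>0\ \text{ on }(0,t_*),\qquad H(y)\geq cy\ \text{ on }[0,T_0].
\end{equation}
Thus $\widetilde W\leq W_{\alpha_*}$, with equality on $\{x_1=0\}$ and in a cone around the $x_1$-axis. Off the axis, $\widetilde W=\int_{t_*}^\infty gK_T\,dT>0$. In particular $\widetilde W$ is a kernel.

The Fourier transform of $\HH^2|_\Pi$ is a positive multiple of $\HH^{n-2}|_{\Pi^\perp}$. By Lemma~\ref{lem:K}, the transform of $\widetilde W$ is therefore a non-negative measure, whose support contains all the spaces $\Pi^\perp$ with $T>t_*$. These cover the open set $\{|\xi'|>\sqrt{t_*}|\xi_1|>0\}$, as one sees by taking $e=\pm\xi'/|\xi'|$ and $T=|\xi'|^2/\xi_1^2$. So $\widetilde W$ is positive definite.

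\step{Step 3: Minimality.}
By \eqref{Kpot2} and \eqref{moments}, $\widetilde W*\mu_D=LR^2-|x|^2/2+\int_{t_*}^\infty g\,r_T\,dT$. The last term vanishes on $D$, so
\begin{equation}\label{Vtilde}
V_{\widetilde W,\mu_D}=\int_{t_*}^\infty g(T)\,r_T\,dT\geq0 .
\end{equation}
By Proposition~\ref{prop:basic}, $\mu_D$ is the unique minimiser of $I_{\widetilde W}$. For $\alpha\geq\alpha_*$ and $\nu\neq\mu_D$ we obtain
$$
I_\alpha(\nu)\geq I_{\widetilde W}(\nu)>I_{\widetilde W}(\mu_D)=I_\alpha(\mu_D).
$$
This proves Theorem~\ref{thm:flat}(a).

\subsection{The intermediate range}\label{sec:window}
We now prove parts (b) and (c).

\step{Step 1: Minimisers are not flat.}
Let $0\leq\alpha<\alpha_*$, and let $\nu$ be carried by a hyperplane. A rigid motion that does not increase the second moment takes $\nu$ to a measure $\nu'$ on $\{x_1=0\}$. Then $I_\alpha(\nu)\geq I_0(\nu')=I_{\alpha_*}(\nu')\geq E_D>\min I_\alpha$.

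\step{Step 2: Minimisers are singular.}
We combine the infinitesimal concavity of \cite{CSrad,CS3d} with a blow-up at a density point. Let $\alpha>n-2$ and $Q:=Q_{W_\alpha}$. Take an even $\eta\in C_c^\infty(B_1(0))$, $\eta\not\equiv0$, and let $\varphi(x):=\eta(x)\sin(\lambda x_1)$. As $\lambda\to\infty$, $\lambda^2Q(\varphi)\to c\,\widehat W_\alpha(e_1)\|\eta\|_{L^2}^2$, which is negative by \eqref{FT}. We fix $\lambda$ such that $Q(\varphi)<0$. Note that $\int\varphi=0$.

If a minimiser $\mu$ is not singular, then $\mu\geq\delta\chi_E\,dx$ for some $\delta>0$ and some set $E$ with a density point $x_0$. Let $E_r:=B_1(0)\cap\frac1r(E-x_0)$, let $m_r$ be the mean of $\varphi$ on $E_r$, and let $\varphi_r:=(\varphi-m_r)\chi_{E_r}$. Then $\varphi_r\to\varphi$ in $L^2(B_1(0))$ as $r\to0$, and $Q$ is continuous on this space. So for small $r$ the measure $\nu:=\varphi_r((x-x_0)/r)\,dx$ has zero mass and $Q(\nu)<0$. For small $\e$ both $\mu\pm\e\nu$ are probability measures. The mean of their energies is $I_\alpha(\mu)+\e^2Q(\nu)<I_\alpha(\mu)$, a contradiction. This proves (b).

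\step{Step 3: The support is disconnected near $\alpha_*$.}
We have $V_{\alpha_*}=V_{\widetilde W,\mu_D}+N*\mu_D$, and both terms are non-negative. By \eqref{Vtilde} the first one vanishes only if $|x_1|\leq\sqrt{t_*}(R-|x'|)$. By \eqref{Hpos} the second one is positive if $0<|x_1|<\sqrt{t_*}(R+|x'|)$. Hence
$$
\{V_{\alpha_*}\leq0\}=D\cup\{\pm R\sqrt{t_*}\,e_1\}.
$$
Suppose that (c) fails. Then there are $\alpha_k=(1-\theta_k)\alpha_*+\theta_k(n-2)$, with $\theta_k\to0^+$, and minimisers $\nu_k$ of $I_{\alpha_k}$ with connected support. By Lemma~\ref{lem:loc} and connectedness, every neighbourhood of $D$ contains $\supp\nu_k$ for $k$ large. Comparison with translates shows that $\int x_1\,d\nu_k=0$.

Since $\nu_k(B_\rho(x))^2\leq(2\rho)^{n-2}E_D$, we can fix $\rho>0$ such that $\nu_k(B_\rho(x))\leq\frac14$ for all $x$ and $k$. By \eqref{Hpos}, for $k$ large we have $N(x-w)\geq c(x_1-w_1)^2$ whenever $x,w\in\supp\nu_k$ and $|x-w|\geq\rho$. So, given $x,y\in\supp\nu_k$, the inequality
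$$
c(x_1-y_1)^2\leq2N(x-w)+2N(y-w)
$$
holds for $w$ in a set of $\nu_k$-measure at least $\frac12$. Integrating in $w$, $x$ and $y$ gives $c\int x_1^2\,d\nu_k\leq4Q_N(\nu_k)$. Therefore
$$
I_{\alpha_*}(\nu_k)=I_{\widetilde W}(\nu_k)+Q_N(\nu_k)\geq E_D+\frac c4\int x_1^2\,d\nu_k .
$$
On the other hand $g_{n-2}\geq0$, so \eqref{moments0} and \eqref{Kpot2} give $V_{n-2}\geq-\frac{n-2}2x_1^2$. As $W_{n-2}$ is positive definite, \eqref{cvx} yields
$$
I_{n-2}(\nu_k)\geq E_D-(n-2)\int x_1^2\,d\nu_k .
$$
Since $I_{\alpha_k}=(1-\theta_k)I_{\alpha_*}+\theta_kI_{n-2}$, we get $I_{\alpha_k}(\nu_k)\geq E_D$ for $k$ large. This contradicts (a), and completes the proof of Theorem~\ref{thm:flat}.\qed

\begin{remark}
For $n=3$ the integrals in \eqref{astar} are elementary, and with $t=z^2$
$$
\alpha_*=\max_{z>0}\frac{\frac\pi2-\frac\pi4z^2+z-(1+z^2)\arccot z}{2z(1-z\arccot z)} .
$$
Numerically $\alpha_*\approx1.108$, attained at $z\approx0.41$. In general $\psi(t)\leq\phi(t)\leq(1+t)^{1-n/2}$, and the choice $t=\frac12$ gives $\alpha_*\geq\frac12(\frac32)^{\frac n2-1}-1$.
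\end{remark}

\section{Minimality of ellipsoids}

Let $n\geq2$ and $0<s<n$, and set
$$
\gamma:=\frac{n-s}2,\qquad m:=\frac{n-1}2 .
$$
We call a kernel \emph{admissible} if $\widehat W$ is continuous and non-negative on $\Sp^{n-1}$, and \emph{strictly admissible} if moreover $\widehat W>0$. Admissible kernels are positive definite.

Let $\sigma$ be the probability measure with density proportional to $(1-|x|^2)^{1-\gamma}$ in the unit ball if $s>n-4$, and the uniform probability measure on $\Sp^{n-1}$ if $s\leq n-4$. For $W=|x|^{-s}$ the minimiser is a dilate of $\sigma$, see \cite{CV,CSrad,FM}. For a symmetric matrix $M\geq0$, let $\mu_M$ be the push-forward of $\sigma$ by $M^{1/2}$. Its support is connected. The \emph{ellipsoid law} holds for $W$ if the minimiser of $I_W$ is $\mu_M$ for some $M>0$. For $s=n-2$ this means that the minimiser is uniform on an ellipsoid.

\begin{theorem}\label{thm:ell}
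The ellipsoid law holds for every strictly admissible kernel of order $s$ in $\R^n$ if and only if \eqref{range} holds. More precisely:
\begin{itemize}
\item[(a)] Let $n-4\leq s\leq5$ or $s\geq n-1$. For every admissible $W$ the minimiser is $\mu_M$ for some $M\geq0$. If moreover $s\geq n-3$ and $\widehat W>0$, then $M>0$.
\item[(b)] Let $s\geq n-4$. If $W$ is admissible and $\Psi$ is a quadratic form, then the ellipsoid law holds.
\item[(c)] Let $s\geq n-4$ and $5<s<n-1$. There are $\alpha,\beta>0$ such that the kernel with $\Psi(\omega)=1+\alpha\omega_1^2+\beta\omega_1^4$ is strictly admissible and its minimiser has disconnected support.
\item[(d)] Let $s<n-3$. For small $\e>0$, the minimiser for the strictly admissible kernel $(\e x_1^2+|x'|^2)^{-s/2}$ is carried by $\{x_1=0\}$.
\end{itemize}
\end{theorem}

The case $n-3\leq s\leq5$ of (a) is due to \cite{Riesz}; our argument covers it at no extra cost. We prove (a) and (b) in this section, and (c) and (d) in Section~\ref{sec:fail}. Except in Section~\ref{sec:d} we assume that $s\geq n-4$.

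\subsection{The potential of an ellipsoid}
Let $X$ be the space of even $(-s)$-homogeneous functions $W$, of any sign, such that $W$ and $\widehat W$ are continuous on $\Sp^{n-1}$, with the norm $\max_{\Sp^{n-1}}(|W|+|\widehat W|)$. We have $\sigma(B_r(x))\leq Cr^{\min\{n,n+1-\gamma\}}$, and the exponent exceeds $s$. Hence $W*\mu_M$ is bounded and continuous for $W\in X$ and $M>0$. With $c_0:=s(s+2)/4$ and $c_1:=4c_0\Gamma(\gamma)\pi^{-n/2}$ we define
$$
J(M):=c_1\int_{\R^n}\widehat W(\xi)\,e^{-\xi\cdot M\xi}\,d\xi,\qquad
A(M):=c_1\int_{\R^n}\widehat W(\xi)\,\xi\otimes\xi\,e^{-\xi\cdot M\xi}\,d\xi,
$$
and the \emph{excess}
$$
u_{W,M}(x):=(W*\mu_M)(x)-\tfrac14J(M)+\tfrac12\,x\cdot A(M)x .
$$
A change of variables shows that, for every invertible matrix $\Lambda$,
\begin{equation}\label{cov}
u_{W,\Lambda\Lambda^T}(\Lambda x)=u_{W\circ\Lambda,\Id}(x).
\end{equation}
The excess is linear in $W$ and jointly continuous in $(W,M,x)$.

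For a symmetric matrix $S>0$ let
$$
Z_S(x):=(\det S)^{-1/2}(x\cdot S^{-1}x)^{-s/2},\qquad\text{so that}\qquad\widehat Z_S(\xi)=(\xi\cdot S\xi)^{-\gamma}.
$$
For $s=n-2$ the next lemma is the classical formula for the Newtonian potential of an ellipsoid, see \cite{Kel}.

\begin{lemma}\label{lem:Z}
Let $n\geq1$ and $M,S>0$. With $q_t(x):=x\cdot(M+tS)^{-1}x$,
\begin{equation}\label{uZ}
u_{Z_S,M}(x)=c_0\int_0^\infty\frac{t^{\gamma-1}(q_t(x)-1)_+}{\sqrt{\det(M+tS)}}\,dt\qquad\text{for every }x\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Let $d\lambda(t):=c_0t^{\gamma-1}\det(M+tS)^{-1/2}dt$. Writing $\Gamma(\gamma)\widehat Z_S(\xi)=\int_0^\infty t^{\gamma-1}e^{-t\xi\cdot S\xi}dt$ and computing the Gaussian integrals, we get $\frac14J(M)-\frac12x\cdot A(M)x=\int(1-q_t)\,d\lambda$. It is thus enough to prove that
\begin{equation}\label{Zr}
r^{\frac s2+1}(Z_S*\mu_{rM})(x)=\int_0^\infty(r-q_t(x))_+\,d\lambda(t)\qquad\text{for }r>0,
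\end{equation}
and to take $r=1$. Let $G_M(x):=\pi^{-n/2}(\det M)^{-1/2}e^{-x\cdot M^{-1}x}$. For $p>0$,
$$
\int_0^\infty e^{-pr}r^{\frac s2+1}\mu_{rM}\,dr=\frac{\Gamma(\frac s2+2)}{p^{\frac s2+2}}\,G_{M/p},\qquad
Z_S=\frac{\pi^{n/2}}{\Gamma(\frac s2)}\int_0^\infty t^{\gamma-1}G_{tS}\,dt .
$$
For the first identity, note that $r^{\frac s2+1}\mu_{rM}$ has density $c(r-x\cdot M^{-1}x)^{1-\gamma}$ on its support, with $c$ independent of $r$, and compare total masses; if $s=n-4$, use polar coordinates instead. Since $G_{M/p}*G_{tS}=G_{M/p+tS}$, the substitution $t\mapsto t/p$ shows that the Laplace transform in $r$ of the left-hand side of \eqref{Zr} is $p^{-2}\int e^{-pq_t}\,d\lambda$. The right-hand side has the same transform, and both sides are continuous in $r$.
\end{proof}

We call $W\in X$ \emph{polynomial} if $\widehat W$ agrees with a polynomial on $\Sp^{n-1}$. Derivatives of order $k$ of $\widehat Z_S$ at $S=\Id$ produce all monomials of degree $2k$, divided by $|\xi|^{2\gamma+2k}$. So for polynomial $W$ there is a linear differential operator $\mathcal D$ in the entries of $S$ such that
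\begin{equation}\label{D}
W=\mathcal DZ_S\big|_{S=\Id},\qquad u_{W,M}=\mathcal Du_{Z_S,M}\big|_{S=\Id}.
\end{equation}
Every $W\in X$ is a limit in $X$ of polynomial elements, which have non-negative transform if $W$ does. Indeed, average $W\circ O$ over $O\in SO(n)$ against the probability density proportional to $(n+\tr O)^k$, and let $k\to\infty$. This operation commutes with the Fourier transform. The rotations of each average span a finite-dimensional space, so its transform is a finite sum of spherical harmonics on $\Sp^{n-1}$. From \eqref{uZ} and \eqref{D} we deduce that, for every $W\in X$,
\begin{equation}\label{inside}
u_{W,M}(x)=0\qquad\text{if }x\cdot M^{-1}x\leq1 .
\end{equation}

\subsection{The sign of the excess outside the ellipsoid}
We first consider \emph{axisymmetric polynomial} elements of $X$, that is, those with
\begin{equation}\label{axi}
\widehat W(\xi)=|\xi|^{-2\gamma}f(v),\qquad v:=|\xi'|^2/|\xi|^2,\qquad f\text{ a polynomial}.
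\end{equation}
Let $M_a:=\diag(a,1,\dots,1)$ for $a>0$. The next lemma shows the role of the exponent $5$.

\begin{lemma}\label{lem:axis}
Let $W$ be as in \eqref{axi}, and let $U(\tau):=u_{W,M_a}(\sqrt{a+\tau}\,e_1)$ for $\tau\geq0$.
\begin{itemize}
\item[(i)] If $s\leq5$ and $f\geq0$ on $[0,1]$, then $U\geq0$.
\item[(ii)] If $s>5$, $f\not\equiv0$, and $f(v_0)=0$ for some $v_0\in(0,1)$ with $\frac{v_0}{1-v_0}\leq\frac{s-5}6\,a$, then $U$ takes negative values.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal I^\delta h(\tau):=\Gamma(\delta)^{-1}\int_0^\tau(\tau-t)^{\delta-1}h(t)\,dt$ for $\delta>0$, and $\mathcal I^0h:=h$. Set $k(t):=t^{m-1}\widehat W(e_1+\sqrt t\,e_2)$. We claim that there is a function $h$, with $t^{1-\gamma}h$ smooth on $[0,\infty)$, such that
\begin{gather}
U(\tau)=c_0\int_0^\tau(\tau-t)(a+t)^{-3/2}h(t)\,dt,\label{Uh}\\
\Gamma(m)\,\mathcal I^{\beta-\gamma}h=\Gamma(\gamma)\,\mathcal I^{\beta-m}k\qquad\text{for }\beta\geq\max\{\gamma,m\}.\label{hk}
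\end{gather}
Consider first $Z_S$ with $S=\diag(1,b,\dots,b)$ in place of $W$. Then $k=t^{m-1}(1+bt)^{-\gamma}$, and \eqref{uZ} gives \eqref{Uh} with $h=t^{\gamma-1}(1+bt)^{-m}$. By Euler's integral, both sides of \eqref{hk} equal $\frac{\Gamma(m)\Gamma(\gamma)}{\Gamma(\beta)}t^{\beta-1}{}_2F_1(m,\gamma;\beta;-bt)$. Now $\partial_b^j\widehat Z_S$ at $b=1$ is a non-zero multiple of $|\xi|^{-2\gamma}v^j$. The claim follows by differentiating in $b$ and taking linear combinations.

(i) Since $m-\gamma=\frac{s-1}2\leq2$, we can take $\beta=\gamma+2$ in \eqref{hk}, and we obtain $\mathcal I^2h\geq0$. The function $\chi(t):=(\tau-t)(a+t)^{-3/2}$ is decreasing and convex on $[0,\tau]$. Two integrations by parts in \eqref{Uh} give
$$
U(\tau)/c_0=-\chi'(\tau)\,\mathcal I^2h(\tau)+\int_0^\tau\chi''\,\mathcal I^2h\,dt\geq0 .
$$

(ii) Let $T:=v_0/(1-v_0)$, so that $k(T)=0$. Let $p:=\frac{s-3}2>1$ and $\chi(t):=(T-t)^p(a+t)^{3/2}$. By \eqref{Uh}, $U(0)=U'(0)=0$ and $U''=c_0(a+t)^{-3/2}h$. So \eqref{hk} with $\beta=m$ gives
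$$
0=\int_0^T\chi\,U''\,dt=\int_0^T\chi''\,U\,dt .
$$
Since $(p-1)a\geq3T$, on $(0,T)$ we have
$$
\chi''=(T-t)^{p-2}(a+t)^{-1/2}\Big(p(a+t)\big((p-1)(a+t)-3(T-t)\big)+\tfrac34(T-t)^2\Big)>0 .
$$
If $U$ were non-negative, it would vanish on $(0,T)$. Then so would $h$ and $k$, contradicting $f\not\equiv0$.
\end{proof}

\begin{prop}\label{prop:sign}
Let $W$ be admissible. If $\Psi$ is a quadratic form, or $s\leq5$, or $s\geq n-1$, then $u_{W,M}\geq0$ in $\R^n$ for every $M>0$.
\end{prop}

\begin{proof}
If $\Psi$ is a quadratic form, it is a sum of spherical harmonics of degrees $0$ and $2$. Hence $\widehat W=|\xi|^{-2\gamma-2}\,\xi\cdot P\xi$ with a matrix $P\geq0$, and $W=-\frac1\gamma\frac{d}{d\e}Z_{\Id+\e P}|_{\e=0}$. For $S=\Id+\e P$, both $q_t(x)$ and $\det(M+tS)^{-1/2}$ are non-increasing in $\e$. The claim follows from \eqref{uZ}.

In the other two cases we may assume, by \eqref{cov}, that $M=\Id$. If $s\leq5$, we may also assume that $x=|x|e_1$, with $|x|>1$ by \eqref{inside}. By approximation we can take $W$ polynomial with $\widehat W\geq0$. Averaging over the orthogonal maps that fix $e_1$ does not change $u_{W,\Id}(x)$, and reduces the claim to Lemma~\ref{lem:axis}(i).

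Let finally $s':=s-n+1\in[0,1)$. In polar coordinates centred at $x$,
$$
(W*\sigma)(x)=c\int_{\Sp^{n-1}}\Psi(\omega)\int_\R\frac{(\rho-t^2)_+^{1-\gamma}}{|t-x\cdot\omega|^{s'}}\,dt\,d\omega,\qquad\rho:=1-|x|^2+(x\cdot\omega)^2 .
$$
The inner integral is at least $c'(\rho-s'(x\cdot\omega)^2)$, with equality if $|x|<1$, where $c'$ depends only on $s'$. For $\rho>0$ and $s'>0$ this is Lemma~\ref{lem:Z} in dimension one, since $\gamma=(1-s')/2$. For $s'=0$ the integral is $\frac\pi2\rho_+$, and for $\rho\leq0$ the inequality is trivial. As $\Psi>0$, the potential $W*\sigma$ lies above a quadratic polynomial and agrees with it in the unit ball. By \eqref{inside} the difference is $u_{W,\Id}$.
\end{proof}

\subsection{The choice of the ellipsoid}
We now prove Theorem~\ref{thm:ell}(a) and (b). As in \cite{3d}, the ellipsoid is found by a finite-dimensional minimisation.

\step{Step 1: Minimality.}
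The function $J$ is defined for all $M\geq0$, with values in $(0,+\infty]$, and is lower semicontinuous. So $J+\tr$ has a minimiser $M\geq0$, and $M\neq0$ because $J(0)=+\infty$. The variations $M+t\,e\otimes e$, $t>0$, give $A(M)\leq\Id$ by monotone convergence. The variations $(1+t)M$ give $\tr\big((\Id-A(M))M\big)=0$. Hence
\begin{equation}\label{KKT}
A(M)\leq\Id,\qquad A(M)M=M .
\end{equation}
Let $M^\e:=M+\e\Id$ and $P^\e:=\Id-A(M^\e)$. Then $P^\e\geq0$ and $\tr(P^\e M^\e)\to0$ as $\e\to0^+$. By \eqref{inside} and Proposition~\ref{prop:sign},
$$
V_{W,\mu_{M^\e}}(x)=u_{W,M^\e}(x)+\frac12\,x\cdot P^\e x-\frac12\int y\cdot P^\e y\,d\mu_{M^\e}(y)\geq-C\tr(P^\e M^\e).
$$
By \eqref{cvx}, $I_W(\mu_{M^\e})\to\min I_W$. By lower semicontinuity $\mu_M$ is the minimiser.

\step{Step 2: Non-degeneracy.}
In polar coordinates,
\begin{equation}\label{Asphere}
A(M)=c\int_{\Sp^{n-1}}\widehat W(\omega)\,\omega\otimes\omega\,(\omega\cdot M\omega)^{-\frac s2-1}\,d\omega .
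\end{equation}
Suppose that $K:=\ker M$ has dimension $d\in[1,n-1]$. We write $\omega=\sqrt{1-v}\,\eta+\sqrt v\,\theta$, with unit vectors $\eta\in K$ and $\theta\in K^\perp$, and take the traces of \eqref{Asphere} on $K$ and on $K^\perp$. By \eqref{KKT},
\begin{equation}\label{traces}
\int_0^1(1-v)\,d\lambda\leq d,\qquad\int_0^1v\,d\lambda=n-d,\qquad d\lambda:=\bar f(v)\,v^{\frac{n-d-s}2-2}(1-v)^{\frac d2-1}\,dv,
\end{equation}
where $\bar f(v):=c'\iint\widehat W(\omega)(\theta\cdot M\theta)^{-\frac s2-1}d\eta\,d\theta$. In particular $\lambda$ is finite. If $\widehat W>0$, this forces $s<n-d-2\leq n-3$, which proves (a).

If $\Psi$ is a quadratic form, then $\bar f$ is a non-negative combination of $1-v$ and $v$, because the mixed terms are odd in $\eta$. So $\lambda$ is a non-negative combination of finite measures $v^{p-1}(1-v)^{q-1}dv$ with $p<\frac{n-d}2$ and $q\geq\frac d2$. For each of them the integrals of $1-v$ and $v$ have ratio $q/p>d/(n-d)$. This contradicts \eqref{traces}, and proves (b).\qed

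\section{Failure of the ellipsoid law}\label{sec:fail}

In this section we prove Theorem~\ref{thm:ell}(c) and (d), together with the following result.

\begin{theorem}\label{thm:kappa}
For every integer $\kappa\geq2$ there is $n_\kappa$ with the following property. For every $n\geq n_\kappa$ there is $\alpha>0$ such that the kernel $|x|^{2-n}+\alpha x_1^{2\kappa}|x|^{2-n-2\kappa}$ is strictly admissible and its minimiser has disconnected support. One can take $n_2=20$.
\end{theorem}

\subsection{A criterion for disconnectedness}
In what follows $\langle\cdot\rangle$ is the average over $\omega\in\Sp^{n-1}$, and $z:=\omega_1^2$. Let $W$ be as in \eqref{axi}. By \eqref{Asphere} the matrix $A(M_a)$ is diagonal, its last $n-1$ diagonal entries coincide, and $A_{11}-A_{22}$ is a positive multiple of
$$
\Theta_f(a):=\Big\langle f(1-z)\,\big(1-(1-a)z\big)^{-\frac s2-1}(nz-1)\Big\rangle .
$$
We use the following observation. If $w\geq0$ is continuous and not identically zero on $[0,1]$, and $G>0$ is strictly increasing there, then
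\begin{equation}\label{cheb}
\langle w(z)(nz-1)\rangle\geq0\quad\Longrightarrow\quad\langle G(z)w(z)(nz-1)\rangle>0 .
\end{equation}
Indeed, $(G(z)-G(\frac1n))(nz-1)>0$ for $z\neq\frac1n$.

\begin{prop}\label{prop:disc}
Let $s\geq n-4$ and $s>5$. Let $W$ be an admissible kernel of the form \eqref{axi} with $f(1)>0$. Assume that there are $a_0,v_0\in(0,1)$ such that
$$
\Theta_f(a_0)>0,\qquad f(v_0)=0,\qquad\frac{v_0}{1-v_0}\leq\frac{s-5}6\,a_0 .
$$
Then for some $\theta\in(0,1)$ the minimiser for the strictly admissible kernel $W^\theta:=(1-\theta)|x|^{-s}+\theta W$ has disconnected support.
\end{prop}

\begin{proof}
\textit{Step 1: Stationary spheroids.}
The kernel $W^\theta$ corresponds to $f_\theta=1-\theta+\theta f$. Since $\langle nz-1\rangle=0$, \eqref{cheb} gives $\Theta_1(a_0)>0$, so $\Theta_{f_\theta}(a_0)>0$ for all $\theta\in[0,1]$. Rescaling $\omega_1$ by $\sqrt a$ shows that $\sqrt a\,\Theta_{f_\theta}(a)\to-cf_\theta(1)<0$ as $a\to\infty$, uniformly in $\theta$. Thus $\Theta_{f_\theta}$ has a zero $a_\theta>a_0$ in a fixed bounded interval. The zero is unique by \eqref{cheb}, hence continuous in $\theta$.

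By homogeneity, a multiple $M(\theta)$ of $M_{a_\theta}$, continuous in $\theta$, solves $A(M)=\Id$ for the kernel $W^\theta$. We set $\mu^\theta:=\mu_{M(\theta)}$ and $u^\theta:=u_{W^\theta,M(\theta)}$. By \eqref{inside}, $V_{W^\theta,\mu^\theta}=u^\theta$.

Let $\mathcal N$ be the set of $\theta\in[0,1]$ for which $u^\theta$ takes a negative value. It is relatively open. It contains $1$ by Lemma~\ref{lem:axis}(ii) and scaling, and it does not contain $0$ by \eqref{uZ}. So $\theta_*:=\inf\mathcal N<1$ and $\theta_*\notin\mathcal N$. By Proposition~\ref{prop:basic}, $\mu^\theta$ is the minimiser for $\theta=\theta_*$, and is not the minimiser for $\theta\in\mathcal N$.

\step{Step 2: The excess is positive near the spheroid.}
Let $\e:=x\cdot M^{-1}x-1>0$. We use the identity $(M+tS)^{-1}=M^{-1}-tM^{-1}S(M+tS)^{-1}$ and substitute $t=\e\tau$ in \eqref{uZ}. This gives $u_{Z_S,M}(x)=\e^{\gamma+1}\Phi(\e,x,M,S)$, where
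$$
\Phi(\e,x,M,S):=c_0\int_0^\ell\frac{\tau^{\gamma-1}\big(1-\tau\,x\cdot M^{-1}S(M+\e\tau S)^{-1}x\big)}{\sqrt{\det(M+\e\tau S)}}\,d\tau
$$
and $\ell$ is the unique positive zero of the bracket. Now regard $\e$ as an independent variable. At $\e=0$ the bracket is affine in $\tau$, with the simple zero $\ell=(M^{-1}x\cdot SM^{-1}x)^{-1}$. By the implicit function theorem and the substitution $\tau=\ell\tau'$, the function $\Phi$ is smooth up to $\e=0$ for $x\neq0$, and
$$
\Phi(0,x,M,S)=\frac{c_0}{\gamma(\gamma+1)\sqrt{\det M}}\,\widehat Z_S(M^{-1}x).
$$
By \eqref{D} we deduce that, with $M=M(\theta)$,
$$
u^\theta(x)=\e^{\gamma+1}\Big(\frac{c_0}{\gamma(\gamma+1)\sqrt{\det M}}\,\widehat{W^\theta}(M^{-1}x)+O(\e)\Big),
$$
uniformly in $\theta$ and $x$ as $\e\to0^+$. Since $\widehat{W^\theta}\geq1-\theta$ on the sphere, there is $\delta>0$ such that $u^\theta(x)>0$ whenever $\theta$ is close to $\theta_*$ and $1<x\cdot M(\theta)^{-1}x<1+2\delta$.

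\step{Step 3: Conclusion.}
Take $\theta_k\in\mathcal N$ with $\theta_k\to\theta_*$, and let $\nu_k$ be the minimiser for $W^{\theta_k}$. The function $u^{\theta_*}$ is positive on the surface $\Sigma:=\{x\cdot M(\theta_*)^{-1}x=1+\delta\}$. By Lemma~\ref{lem:loc}, for $k$ large $\supp\nu_k$ avoids $\Sigma$ and meets the region enclosed by it. If $\supp\nu_k$ were connected, it would lie in this region, where $u^{\theta_k}\geq0$ by Step~2 and \eqref{inside}. Then \eqref{cvx} would show that $\mu^{\theta_k}$ is a minimiser, contradicting $\theta_k\in\mathcal N$.
\end{proof}

\subsection{Polynomial counterexamples}
For $S=\diag(1,1-y,\dots,1-y)$ we have, on the unit sphere,
\begin{equation}\label{gen}
Z_S=(1-y)^{\frac12-\gamma}(1-y\omega_1^2)^{-\frac s2},\qquad\widehat Z_S=(1-yv)^{-\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ell}(c)]
Since $s<n-1$, we have $\gamma>\frac12$. Comparing the coefficients of $y^j$ in \eqref{gen}, we see that $f=v^j$ corresponds to a profile $\Psi$ which is a polynomial of degree $j$ in $\omega_1^2$ with positive coefficients. So for small $v_0>0$ the choice $f=(v-v_0)^2$ gives an admissible kernel whose profile is quadratic in $\omega_1^2$, with positive coefficients.

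By dominated convergence,
$$
\lim_{a\to0^+}\Theta_{v^2}(a)=c\int_0^1(nz-1)\,z^{-\frac12}(1-z)^{\gamma-\frac12}\,dz=c'\Big(\frac n{n-s+2}-1\Big)>0 .
$$
Fix $a_0\in(0,1)$ with $\Theta_{v^2}(a_0)>0$. For small $v_0$, the polynomial $f=(v-v_0)^2$ satisfies all the assumptions of Proposition~\ref{prop:disc}. Finally we can normalise the constant term of the resulting profile to $1$, since multiplying a kernel by a positive constant only dilates the minimiser.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Here $s=n-2$ and $\gamma=1$. Write $\sqrt{1-y}=1-\sum_{j\geq1}d_jy^j$, where $d_j>0$ and $\sum_jd_j=1$. We multiply \eqref{gen} by $\sqrt{1-y}$ and compare the coefficients of $y^\kappa$. This shows that the transform of $x_1^{2\kappa}|x|^{2-n-2\kappa}$ is a positive multiple of $|\xi|^{-2}p(v)$, where
$$
p(v):=v^\kappa-\sum_{j=1}^\kappa d_jv^{\kappa-j}.
$$
Since $p(0)<0$, $p'(0)<0$ and $p(1)>0$, the minimum of $p$ on $[0,1]$ is negative and is attained at some $v_0\in(0,1)$. The polynomial $f:=1-p/p(v_0)$ does not depend on $n$. It corresponds to an admissible kernel of the family, with $\alpha>0$, and $f(v_0)=0<f(1)$.

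We apply Proposition~\ref{prop:disc} with $a_0=\frac12$. The condition $\frac{v_0}{1-v_0}\leq\frac{n-7}{12}$ holds for $n$ large. The function $(1-z/2)^{-n/2}/(1+nz/4)$ is strictly increasing on $[0,1]$. So, by \eqref{cheb}, $\Theta_f(\frac12)>0$ as soon as
\begin{equation}\label{last}
\big\langle f(1-z)(1+nz/4)(nz-1)\big\rangle\geq0 .
\end{equation}
Since $\langle z^j\rangle=\prod_{i=0}^{j-1}\frac{2i+1}{n+2i}$, the left-hand side tends to $f(1)/2>0$ as $n\to\infty$.

For $\kappa=2$ we have $v_0=\frac14$ and $f=\frac{16}3(v-\frac14)^2$. The left-hand side of \eqref{last} is then a positive multiple of $3n^2-50n-168$, so both conditions hold for $n\geq20$.
\end{proof}

\subsection{The case $s<n-3$}\label{sec:d}
It remains to prove Theorem~\ref{thm:ell}(d). The kernel $W=(\e x_1^2+|x'|^2)^{-s/2}$ is a multiple of some $Z_S$, so it is strictly admissible. Let $\nu$ be the minimiser for the kernel $|x'|^{-s}$ in $\R^{n-1}=\{x_1=0\}$. By its explicit form, recalled before Theorem~\ref{thm:ell}, we have $\nu(B_r(x))\leq Cr^d$, with $d=\frac{n+s+1}2$ if $s>n-5$ and $d=n-2$ otherwise. In both cases $d>s+2$. Hence $\int|x'-y'|^{-s-2}d\nu(y')\leq C$ for all $x'$. Moreover $V_{W,\nu}(0,\cdot)$ is continuous, and so it is non-negative by \eqref{EL} in $\R^{n-1}$.

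By convexity $W(x)\geq|x'|^{-s}-\frac s2\e x_1^2|x'|^{-s-2}$. Therefore, for small $\e$,
$$
V_{W,\nu}(x)\geq V_{W,\nu}(0,x')+\frac{1-Cs\e}2\,x_1^2\geq0 .
$$
By Proposition~\ref{prop:basic}, $\nu$ is the minimiser of $I_W$. This completes the proof of Theorem~\ref{thm:ell}.\qed

\end{document}
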